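# Sharp memory thresholds for vanishing delay in load balancing with little or no symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dispatcher routes a renewal stream of jobs, of rate $\lambda n$ with $0<\lambda<1$, to $n$ unit-rate servers with separate queues. It has a finite memory and exchanges $O(n)$ messages with the servers per unit of time. Gamarnik, Tsitsiklis and Zubeldia proved that the steady-state queueing delay stays bounded away from zero if the memory has $O(\log n)$ bits and the policy is symmetric under all permutations of the servers.

We extend their theorem to policies that are symmetric only within racks of $r$ servers and have $\log_2 n+O(\log r)$ bits, where $r$ can range from a large constant to $n$. We also prove it with no symmetry for $\log_2 n-C$ bits, provided that the replies to a bounded number of queries can steer a job to only a bounded number of servers. A matching policy shows that both thresholds are sharp. If both the symmetry and the proviso are dropped, any diverging number of bits can suffice for vanishing delay.

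## 1. Introduction

In a large server farm running below capacity, a positive fraction of the servers is idle on average. A job waits because the dispatcher fails to find one of them. The dispatcher can search by sending messages, and it can keep what it learns in memory. Querying every server for every job needs no memory but many messages. Keeping a table of the idle servers needs about one message per job, but one bit per server.

Gamarnik, Tsitsiklis and Zubeldia [7] asked whether both resources can be small. They showed that $O(1)$ messages per job and $O(\log n)$ bits force a positive delay, assuming that the policy is symmetric under every permutation of the servers. That assumption makes each remembered server cost about $\log_2 n$ bits. It excludes round robin, size-interval routing, and policies that treat different parts of the system differently. The later lower bound in [8], which concerns stability, also requires symmetry under all permutations, and its authors ask whether this can be removed there. To our knowledge, [7] is still the strongest general lower bound on the delay.

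Related tradeoffs are known for balls and bins. Alon, Gurel-Gurevich and Lubetzky [1] determined the memory needed to avoid collisions when each ball is offered independent uniform bins. In our setting the policy designs the offered sets itself, and their elements can be arbitrarily correlated.

### 1.1. Our contribution

We work in the model of [7], with a message rate of order $n$.

1. **Symmetry within racks suffices.** If a policy is symmetric within racks of $r$ servers and has $\log_2 n+c\log_2 r$ bits, then a positive fraction of the jobs wait at least $1/2$ (Theorem 3.1). The case $r=n$ contains the main theorem of [7].
2. **Below $\log_2 n$ bits, symmetry can be dropped.** The same conclusion holds with $\log_2 n-C$ bits, under a mild condition on how replies affect the destination (Theorem 3.2). That condition cannot be omitted (Proposition 3.4).
3. **Both thresholds are sharp.** For Poisson arrivals, job sizes of finite variance, and $r=o(n)$, a rack-symmetric policy achieves vanishing delay with $\log_2 n+\omega(\log 2r)$ bits (Theorem 3.3).

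**Remark 1.1.** The theorem of [7] therefore remains true, for $c\log_2 n$ bits and every $c$, when the racks have $n^{\beta}$ servers for any fixed $\beta>0$. It is false for every $c>1$ when the racks have $n^{o(1)}$ servers.

### 1.2. Outline of the paper

Section 2 fixes notation, and Section 3 gives the model and the results. Section 4 compares them with known policies. Section 5 proves the lower bounds, and Section 6 lists open questions. The appendices contain a covering lemma and the two constructions.

## 2. Notation

The set of servers is $[n]=\{1,\dots,n\}$. In set operations, a vector of distinct servers stands for the set of its entries. For $P\subset[n]$, we write $\mathrm{Alt}(P)$ for the group of even permutations of $P$, extended by the identity outside $P$. Asymptotic notation refers to $n\to\infty$, possibly along a subsequence.

## 3. Model and main results

We first recall the model of [7], and then state our assumptions on policies and our results.

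### 3.1. Modeling assumptions

Each server works at unit rate on its own FIFO queue. Jobs arrive as a renewal process of rate $\lambda n$, with typical inter-arrival time $I_n$. Their sizes are i.i.d. copies of a variable $W$ with mean one, independent of the arrivals. An independent Poisson process of rate $\mu n$, whose points we call *ticks*, gives the opportunities for spontaneous messages.

The constants $\lambda\in(0,1)$ and $\mu$, and the law of $W$, do not depend on $n$. We keep the arrival assumption of [7].

**Assumption 3.1.** There is $\bar\epsilon>0$ such that for each $\epsilon\in(0,\bar\epsilon]$, some $\delta_\epsilon>0$ satisfies $\delta_\epsilon\le \mathbb P(I_n\le\epsilon/n)\le1-\delta_\epsilon$ for all $n$.

### 3.2. Dispatching policies

A policy has a finite set $\mathcal M$ of memory states, and uses $\lceil\log_2|\mathcal M|\rceil$ bits. Suppose that a job of size $w$ arrives in memory state $m$. Let $U,V$ be fresh uniform variables on $[0,1]$. Three steps take place instantly.

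1. The dispatcher queries a vector $\mathbf s=f_1(m,w,U)$ of distinct servers. It receives their queue states $\mathbf q$, including all remaining workloads. This takes $2|\mathbf s|$ messages.
2. It sends the job to server $d=f_2(m,w,\mathbf s,\mathbf q,V)$.
3. It moves to memory state $f_3(m,w,\mathbf s,\mathbf q,d)$.

At a tick or a service completion, a server may send a message that changes the memory state. We allow any rule for this that depends on the current state and on independent randomness. All maps are measurable.

A permutation $\sigma$ of $[n]$ is a *symmetry* of the policy if some permutation $\sigma_M$ of $\mathcal M$ satisfies, for all arguments,

$$\sigma\big(f_1(m,w,U)\big)\overset{d}{=}f_1(\sigma_M m,w,U),\tag{3.1}$$

$$\sigma\big(f_2(m,w,\mathbf s,\mathbf q,V)\big)\overset{d}{=}f_2(\sigma_M m,w,\sigma\mathbf s,\mathbf q,V),\tag{3.2}$$

$$\sigma_M\big(f_3(m,w,\mathbf s,\mathbf q,d)\big)=f_3(\sigma_M m,w,\sigma\mathbf s,\mathbf q,\sigma d).\tag{3.3}$$

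In [7], every permutation must be a symmetry. Each of our lower bounds uses just one of the following two assumptions instead.

**Assumption 3.2** ($r$-symmetry). The servers are partitioned into *racks* of at least $r$ servers each, and every permutation that maps each rack onto itself is a symmetry.

Every policy is $1$-symmetric, and $n$-symmetry is the assumption of [7].

**Assumption 3.3** (Branching bounded by $\phi$). There are sets $\Lambda(m,w,\mathbf s,v)$ of at most $\phi(|\mathbf s|)$ servers, measurable in their arguments, such that $f_2(m,w,\mathbf s,\mathbf q,v)\in\Lambda(m,w,\mathbf s,v)$ for all $\mathbf q$.

Here $\phi$ is any finite function that does not depend on $n$. We can take $\phi(j)=j+1$ if each job goes to a queried server or to a fallback server chosen without reading the replies. We can take $\phi(j)=2^{bj}$ if $f_2$ uses only $b$ bits of each reply. The assumption does not restrict sampling or memory updates.

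### 3.3. Delay lower bounds

Consider the Markov process formed by the queues (each holding finitely many jobs), the memory state, and the time to the next arrival. A *steady state* is an invariant probability measure of this process. Its *message rate* is the expected number of messages per unit of time. By the ergodic theorem, this equals the expected long-run average used in [7].

Let $L$ be the queueing delay of a typical job, with probability and expectation denoted by $\mathbb P^0$ and $\mathbb E^0$. For every $t>0$,

$$\mathbb P^0(L\ge x)=\frac1{\lambda nt}\,\mathbb E\,\#\{\text{jobs that arrive in }(0,t]\text{ and wait at least }x\}.\tag{3.4}$$

The constants below may depend on $\lambda$, $\mu$, the law of $W$, and the family of arrival processes, which satisfies Assumption 3.1.

**Theorem 3.1** (Positive delay under symmetry within racks). *For all $c,\alpha>0$ there are $\zeta>0$ and $r_0$ with the following property. Let $n\ge r\ge r_0$, and consider an $r$-symmetric policy with at most*

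$$\log_2 n+c\log_2 r$$

*bits. In every steady state with message rate at most $\alpha n$, we have $\mathbb P^0(L\ge1/2)\ge\zeta$, and hence $\mathbb E^0[L]\ge\zeta/2$.*

**Theorem 3.2** (Positive delay without symmetry). *For all $\alpha>0$ and $\phi$ there are $\zeta>0$ and $C$ with the following property. Consider a policy with branching bounded by $\phi$ and at most $\log_2 n-C$ bits. In every steady state with message rate at most $\alpha n$, we have $\mathbb P^0(L\ge1/2)\ge\zeta$, and hence $\mathbb E^0[L]\ge\zeta/2$.*

Both theorems are proved in Section 5.

### 3.4. Sharpness

**Theorem 3.3** (Vanishing delay above the thresholds). *Suppose that arrivals are Poisson and $\mathbb E[W^2]<\infty$. Let $r_n=o(n)$ be positive integers, and let $h_n\to\infty$. For all large $n$ there is an $r_n$-symmetric policy with at most*

$$\log_2 n+h_n\log_2(2r_n)$$

*bits, and a steady state of it with message rate at most $18n/(1-\lambda)$, such that $\mathbb E^0[L]\to0$. The policy ignores job sizes, asks only whether servers are idle, and has branching bounded by $\phi(j)=j+1$.*

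Large $r_n$ matches Theorem 3.1, and $r_n=1$ matches Theorem 3.2. The proof is in Appendix B.

Assumption 3.3 is needed in Theorem 3.2 because an exact remaining workload can be read as a clock. Appendix C uses this to prove the following.

**Proposition 3.4.** *Suppose that arrivals are Poisson and $W\equiv1$, and let $h_n\to\infty$. There are policies with at most $h_n$ bits and four messages per job that have steady states with $\mathbb E^0[L]\to0$.*

## 4. Dispatching policies in the literature

### 4.1. Policies without messages

Round robin satisfies Assumption 3.3 and uses $\lceil\log_2 n\rceil$ bits. With Poisson arrivals and unit job sizes, Kingman's bound shows that its delay is $O(1/n)$. So Theorem 3.2 is optimal up to the value of $C$. Anselmi [2] obtains vanishing delay for variable job sizes by combining size-based routing with round robin.

### 4.2. Policies based on queries

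The policy SQ($d$) [12, 16] has positive delay for fixed $d$. Hellemans and Van Houdt [10] study variants that remember idle servers. Ying, Srikant and Kang [18] share queries among the tasks of one job.

The policy of Theorem 3.3 combines these two ideas with bookkeeping by blocks, which appears in [1]. It remembers servers from one small group only, so their addresses share a prefix that is stored once.

### 4.3. Pull-based policies

Join-idle-queue [14] has vanishing delay with $n$ bits. The version in [6] needs only $\omega(\log n)$ bits, for Poisson arrivals and exponential job sizes. This matches Theorem 3.1 when $r$ is of order $n$, the range left out of Theorem 3.3. The scheme in [15] uses fewer than one message per job.

### 4.4. Memory, symmetry, and queueing delay

The table summarizes the number of bits needed for vanishing delay at a linear message rate.

| Class of policies | Insufficient | Sufficient |
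|---|---|---|
| Fully symmetric | $O(\log n)$ [7] | $\omega(\log n)$ [6] |
| $r$-symmetric, $r\to\infty$, $r=o(n)$ | $\log_2n+O(\log r)$ | $\log_2n+\omega(\log r)$ |
| No symmetry, bounded branching | $\log_2n-C$ | $\log_2n+\omega(1)$ |

## 5. Proof of the main results

In Section 5.1 we show that, under $r$-symmetry, a memory state distinguishes only a bounded number of servers outside one small fixed set. In Section 5.2 we reduce both theorems to a statement about a dispatcher that sees everything but has few ways to name servers.

Section 5.3 contains the main estimate: such a dispatcher cannot often fill the last free place in a random set of servers, unless it often draws sets that are already full. In Section 5.4 we apply this estimate to each draw in a burst of arrivals. Section 5.5 completes the proofs.

Distinguished servers and bursts are ideas from [7]. Replacing a memory bound by a bounded pool of distributions, and then taking a union bound over martingale estimates, comes from [1]. Subgroups of small index are used much as in [17]. The kernels and the random sample in the proof of Lemma 5.4 are modeled on sunflower kernels [5] and on the fingerprints of the container method [3, 13].

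### 5.1. Local limitations of finite memory

We use three standard facts about alternating groups. For $|P|\ge5$, the group $\mathrm{Alt}(P)$ is generated by its commutators, and its proper subgroups have index at least $|P|$. The third fact is a special case of [4, Theorem 5.2A].

> Fix an integer $j$, and let $|P|$ be large enough. If $K\le\mathrm{Alt}(P)$ has index at most $|P|^j$, then there is $\Delta\subset P$ with $|\Delta|\le j$ such that $K$ contains $\mathrm{Alt}(P\setminus\Delta)$ and maps $\Delta$ onto itself.

By subdividing racks, we may assume that each has fewer than $2r$ servers. We may also assume that $c$ is an integer. Put $c_1=c+2$ and $c_0=2c_1^2$.

**Proposition 5.1.** *Let $r$ be large enough in terms of $c$, and consider an $r$-symmetric policy with $|\mathcal M|\le nr^c$. There are a union of racks $H$ with $|H|\le4c_1n/r$, and sets $R(m)\subset[n]\setminus H$ with $|R(m)|\le c_0$, such that:*

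*(i) If $P$ is a rack outside $H$ and $\sigma\in\mathrm{Alt}(P\setminus R(m))$, then (3.1) and (3.2) hold with $m$ in place of $\sigma_Mm$.*

*(ii) If $|\mathbf s|\le\sqrt r$, then $R(f_3(m,w,\mathbf s,\mathbf q,d))\subset R(m)\cup\mathbf s\cup\{d\}$.*

*Proof.* List the racks as $P_1,P_2,\dots$, and let $G=\prod_i\mathrm{Alt}(P_i)$. The pairs $(\sigma,\sigma_M)$ with $\sigma\in G$ that satisfy (3.1)–(3.3) are closed under composition. They form a finite group $\Gamma$, which projects onto $G$ and acts on $\mathcal M$. Let $G_m\le G$ be the projection of the stabilizer of $m$. Its index in $G$ is at most the orbit size $|\Gamma m|$.

Say that $m$ *involves* a rack $P$ if $G_m$ does not contain $\mathrm{Alt}(P)$. Since $\mathrm{Alt}(P)$ is normal in $G$, states in the same orbit involve the same racks. We claim that

$$m\text{ involves at most }2\log_r|\Gamma m|\text{ racks}.\tag{5.1}$$

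Take the elements of $G_m$ that are trivial on every $P_j$ with $j<i$, and let $K_i$ be their restriction to $P_i$. Define $K_i'$ in the same way with $j>i$. Then $|G_m|=\prod_i|K_i|=\prod_i|K'_i|$. Hence at most $\log_r|\Gamma m|$ of the $K_i$ are proper subgroups of $\mathrm{Alt}(P_i)$, and likewise for the $K_i'$.

The commutator of an element trivial before $P_i$ with an element trivial after $P_i$ is trivial outside $P_i$. If $K_i=K'_i=\mathrm{Alt}(P_i)$, these commutators generate $\mathrm{Alt}(P_i)$, so $P_i$ is not involved. This proves (5.1).

Let $H$ be the union of the racks involved in orbits of size greater than $r^{c_1}$. An orbit of size $x>r^{c_1}$ involves at most $2\log_rx\le2c_1x/r^{c_1}$ racks. Summing over orbits gives at most $2c_1n/r^2$ racks, so $|H|\le4c_1n/r$.

Now fix $m$ and a rack $P$ outside $H$. If $m$ does not involve $P$, let $\Delta_P(m)=\emptyset$. Otherwise $|\Gamma m|\le r^{c_1}$, so $G_m\cap\mathrm{Alt}(P)$ has index at most $|P|^{c_1}$ in $\mathrm{Alt}(P)$. In that case let $\Delta_P(m)$ be the set given by the quoted fact. Put $R(m)=\bigcup_P\Delta_P(m)$. By (5.1), $|R(m)|\le2c_1^2$. Part (i) holds because $\mathrm{Alt}(P\setminus R(m))\le G_m$.

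For (ii), let $m'$ be the new state and let $E=R(m)\cup\mathbf s\cup\{d\}$. Each $\sigma\in\mathrm{Alt}(P\setminus E)$ has a partner $\sigma_M$ that fixes $m$. By (3.3), this partner also fixes $m'$. Thus $\mathrm{Alt}(P\setminus E)\le G_{m'}$, and this group preserves $\Delta_P(m')$. It is transitive on $P\setminus E$, which has more than $c_1$ elements. Therefore $\Delta_P(m')\subset E$. ∎

### 5.2. Reduction to list policies

A *list policy* with parameters $(c_0,N)$ has a *register* holding at most $c_0$ servers, a fixed set $H$ of at most $N$ servers, and at most $N$ *modes*. Each mode $a$ specifies measurable maps $\Phi_a(w,u)$ and $\Psi_a(u)$, whose values are subsets of $[n]$, called *lists*. An arriving job is handled as follows.

1. Before learning the size $W$, the dispatcher chooses a mode $a$. It then sees $W$ and the list $\Phi_a(W,U)$, where $U$ is a fresh uniform variable. This is draw $0$.
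2. It announces an integer $J\ge0$ and makes draws $1,\dots,J$ in turn. In each, it chooses a mode $a$ and sees the list $\Psi_a(U)$, with a fresh $U$.
3. It sends the job to a server in $H$, in the register, or in one of these lists. It then refills the register with at most $c_0$ servers taken from the register and these lists.

At each tick and each service completion, the register may be overwritten with any $c_0$ or fewer servers. All choices may depend on the initial state, the entire past of the system, and private randomness. The *cost* of a job is $J$ plus the total size of its lists.

**Proposition 5.2.** *Fix $c_0$. Consider a sequence of list policies with $N=o(n)$, run from time $0$ with stationary renewal arrivals. Suppose that the expected number of completions in $(0,1/2]$ is $O(n)$, and that*

$$\lim_{d\to\infty}\limsup_n\frac1n\,\mathbb E\,\#\{\text{jobs arriving in }(0,1/2]\text{ with cost}>d\}=0.\tag{5.2}$$

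*Then*

$$\liminf_n\frac1n\,\mathbb E\,\#\{\text{jobs arriving in }(0,1/2]\text{ that wait at least }1/2\}>0.$$

We prove this in Section 5.4. We say that a list policy *simulates* a policy of Section 3.2 if it generates queues, memory states and query vectors with the same joint law.

**Lemma 5.3.** *(a) A policy with branching bounded by $\phi$ is simulated by a list policy with parameters $(0,|\mathcal M|)$. A job that queries $\ell$ servers costs at most $\phi(\ell)$.*

*(b) A policy as in Proposition 5.1 is simulated by a list policy with parameters $(c_0,O(n/\sqrt r))$. A job that queries $\ell\le\sqrt r$ servers costs at most $(\ell+1)(\ell+c_0+2)$.*

*Proof.* (a) Use the current memory state $m$ as the mode. Generate $(U,V)$ from one uniform variable, let draw $0$ be $\Lambda(m,W,f_1(m,W,U),V)$, and take $J=0$.

(b) Take $H$ from Proposition 5.1, and keep $R(m)$ in the register. One mode gives the empty list, and one gives $[n]$. For each rack $P$ and each $0\le\ell\le\sqrt r$, the mode $(P,\ell)$ gives a uniformly random subset of $P$ of size $\ell+c_0+1$.

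Draw $0$ is empty. After seeing $W$, generate the number $\ell$ of queries with private randomness. If $\ell>\sqrt r$, draw the list $[n]$ and run the original policy.

Otherwise announce $J=\ell+1$. We generate $\mathbf s_1,\dots,\mathbf s_\ell$ and then the destination, each from its conditional law given what has been generated so far. Let $K$ consist of $R(m)$ and the entries of $\mathbf s$ already generated. For each rack $P$ outside $H$, Proposition 5.1(i) shows that the conditional law of the next server is invariant under $\mathrm{Alt}(P\setminus K)$. It is therefore constant on $P\setminus K$.

Use private randomness to select, with the correct probabilities, either a specific server of $H\cup K$ or one of the sets $P\setminus K$. In the first case, draw the empty list. In the second, draw from mode $(P,\ell)$ and pick uniformly among the listed servers outside $K$. There is at least one, since $|K|\le c_0+\ell$, and the result is uniform on $P\setminus K$.

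Every generated server outside $H\cup R(m)$ lies in a list. So the destination is allowed, and by Proposition 5.1(ii), so is the new content of the register. Memory updates at ticks and completions are simulated by overwriting the register. ∎

### 5.3. A collision lemma

**Lemma 5.4.** *Fix integers $1\le z\le d$. For each $n$ in an infinite set, let $T\le n$ and $1\le N=o(n)$, and let $(\mathcal F_t)$ be a filtration. Suppose that:*

- *$B_1\subset\dots\subset B_{T+1}\subset[n]$, where $B_t$ is $\mathcal F_t$-measurable and $|B_{t+1}\setminus B_t|\le1$;*
- *$C_t\subset[n]$ is $\mathcal F_{t+1}$-measurable and $|C_t|\le d$;*
- *given $\mathcal F_t$, the law of $C_t$ is $p_{a_t}$, where $p_1,\dots,p_N$ are deterministic laws and $a_t$ is $\mathcal F_t$-measurable.*

*If $\sum_{t\le T}\mathbb P(|C_t\cap B_t|\ge z)=o(n)$, then $\sum_{t\le T}\mathbb P(|C_t\cap B_{t+1}|\ge z)=o(n)$.*

*Proof.* Replace $C_t$ by a uniformly chosen $z$-element subset, using independent randomness that is revealed in $\mathcal F_{t+1}$. If $|C_t|<z$, there is no set at time $t$, and every statement about $C_t$ counts as false. The $p_a$ become subprobability measures on $z$-element sets, and

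$$\sum_t\mathbb P(C_t\subset B_t)=o(n).\tag{5.3}$$

Call $t$ a *filling time* if $C_t\subset B_{t+1}$ and $C_t\not\subset B_t$. The replacement loses a factor of at most $2^d$, so it suffices to show that the expected number of filling times is $o(n)$. At a filling time, let $x_t$ be the single element of $C_t\setminus B_t$. These elements are distinct.

**Step 1: Profiles.** Let $D=\lceil\sqrt{n/N}\rceil$, so that $D\to\infty$ and $ND=o(n)$. Split the successive times with $a_t=a$ into $k_a$ *blocks* of $D$ times each, the last possibly incomplete. Then

$$\sum_ak_a\le v:=\lfloor n/D\rfloor+N=o(n).$$

Call any nonnegative integer vector $k$ with this bound a *profile*. There are at most $2^{v+N}=e^{o(n)}$ profiles.

For a profile $k$, put $\nu=\sum_aDk_ap_a$. Its total mass is at most $2n$ for large $n$. On a sample path with profile $k$, we have $\sum_tp_{a_t}\le\nu$. Write $\nu[A]=\nu(\{C:C\supset A\})$, and similarly $p_a[A]$.

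**Step 2: Kernels.** Fix $\epsilon\in(0,1)$. Let $\theta_1=\epsilon$. The constants $\theta_2,\dots,\theta_{z+1}\in(0,1]$ will be chosen successively in Step 4.

Call a server $x$ *heavy* if $p_a[\{x\}]>1/D$ for some $a$. There are at most $zND=o(n)$ heavy servers. Discard the filling times with $x_t$ heavy.

Also discard those with $\nu[\{x_t\}]<\theta_1$, where $\nu$ comes from the profile of the sample path. Their expected number is at most

$$\sum_x\mathbb E\sum_tp_{a_t}[\{x\}]\;\mathbf 1\Big\{\sum_{u\le t}p_{a_u}[\{x\}]<\theta_1\Big\}\le\epsilon n.$$

At each remaining filling time, choose a largest set $A$ such that $x_t\in A\subset C_t$ and $\nu[A]\ge\theta_{|A|}$. Call it the *kernel* of $t$. Then

$$C_t\setminus A\subset B_t,\qquad \nu[A\cup\{y\}]<\theta_{|A|+1}\quad\text{for all }y\in C_t\setminus A.\tag{5.4}$$

Since $A\subset B_{t+1}$ and $A\not\subset B_t$, no set is the kernel of two different times. We will show that, for each $s\le z$, the expected number of kernels of size $s$ is at most $5\epsilon n+o(n)$. As $\epsilon$ is arbitrary, this proves the lemma.

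**Step 3: Offers.** Fix $s$. The following definitions are made for each deterministic profile $k$, on all sample paths.

Let $\mathcal K$ be the family of $s$-element sets $A$ that satisfy $\nu[A]\ge\theta_s$ and contain a server that is not heavy. Then

$$\sum_{A\in\mathcal K}\nu[A]\le2^{z+1}n,\qquad|\mathcal K|\le2^{z+1}n/\theta_s.\tag{5.5}$$

For $A\in\mathcal K$, let $\mathcal E_A$ be the family of $z$-element sets $C\supset A$ such that $\nu[A\cup\{y\}]<\theta_{s+1}$ for all $y\in C\setminus A$. Say that $A$ is *offered* at time $t$ if $C_t\in\mathcal E_A$ and $C_t\setminus A\subset B_t$. Define

$$g_t(A)=\sum_{u\le t}\ \sum_{C\in\mathcal E_A}p_{a_u}(C)\,\mathbf 1\{C\setminus A\subset B_u\}.$$

This is $\mathcal F_t$-measurable. Its increment at time $t$ is the conditional probability that $A$ is offered, and is at most $1/D$. By (5.4), a kernel is offered at its filling time, for the profile of the sample path.

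The next lemma says that the vector $g_T$ is close to one of a small number of vectors fixed in advance. Its proof is in Appendix A.

**Lemma 5.5.** *Let $\gamma\in(0,1)$, and let $\theta_{s+1}$ be small enough in terms of $z$, $\theta_s$ and $\gamma$. For all large $n$ and every profile $k$, there is a deterministic set $\mathcal G_k\subset\mathbb R^{\mathcal K}$ with $|\mathcal G_k|\le e^{\gamma n}$ and the following property. On every sample path with profile $k$, some $\hat g\in\mathcal G_k$ satisfies $\|g_T-\hat g\|_1\le\gamma n$.*

**Step 4: Counting kernels.** Put $\beta=\epsilon\theta_s/(5\cdot2^{z+1})$ and $\gamma=\epsilon\beta$, and choose $\theta_{s+1}$ by Lemma 5.5. On a given sample path, use its own profile and the corresponding $\hat g$. A kernel $A$ of size $s$, with filling time $t$, falls into at least one of three cases.

*Case 1: $g_T(A)-g_t(A)>\beta$.* For $u>t$ we have $A\subset B_u$, so every set $C$ counted in this difference lies in $B_u$. The number of these kernels is thus at most $\beta^{-1}2^z\sum_up_{a_u}(\{C:C\subset B_u\})$. By (5.3), its expectation is $o(n)$.

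*Case 2: $|g_T(A)-\hat g(A)|>\beta$.* There are at most $\gamma n/\beta=\epsilon n$ such sets.

*Case 3: $|g_t(A)-\hat g(A)|\le2\beta$.* For a deterministic pair $(k,\hat g)$ with $\hat g\in\mathcal G_k$, let $Z$ count the times $t$ at which some $A$ satisfying this inequality is offered. The inequality is an $\mathcal F_t$-measurable condition. Hence the conditional probabilities $q_t$ of the counted events satisfy, on every sample path,

$$\sum_tq_t\le|\mathcal K|(4\beta+1/D)\le\epsilon n$$

for large $n$. Successive conditioning gives $\mathbb E\exp\big(Z-(e-1)\sum_tq_t\big)\le1$. Therefore $\mathbb P(Z\ge4\epsilon n)\le e^{-2\epsilon n}$.

There are at most $e^{\epsilon n+o(n)}$ pairs $(k,\hat g)$. With probability $1-o(1)$, all of them have $Z<4\epsilon n$. Since $T\le n$, Case 3 contributes at most $4\epsilon n+o(n)$ in expectation.

Adding the three cases gives the bound claimed in Step 2. ∎

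### 5.4. A sequence of bad events

We now prove Proposition 5.2. Suppose that it fails. Along a subsequence, the expected number of jobs that arrive in $(0,1/2]$ and wait at least $1/2$ is then $o(n)$.

Call a job *large* if its size is at least $1$. Since $\mathbb E[W]=1$, this has positive probability. Once a server receives a large job during $(0,1/2]$, any later job sent to it during that interval waits at least $1/2$.

For $t\le T=\lfloor n/2\rfloor$, *slot* $t$ is the interval $((t-1)/n,t/n]$. A family of events $(E_t)_{t\le T}$ is *frequent* if $\liminf_n n^{-1}\sum_t\mathbb P(E_t)>0$, and *rare* if $\sum_t\mathbb P(E_t)=o(n)$. We will pass to further subsequences finitely many times.

**Bursts.** Let $M_t$ be the number of ticks in slot $t$, plus the number of completions in slot $t$ of jobs that arrived before it. Because service is FIFO, $M_t$ is determined by the ticks and the state at the start of the slot. Also, $\sum_t\mathbb E[M_t]=O(n)$.

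Let $A_t$ be the event that the first half of slot $t$ contains an arrival. With $\epsilon=\min\{\bar\epsilon,1/2\}$, Assumption 3.1 gives

$$\mathbb P(A_t)=\lambda n\int_0^{1/(2n)}\mathbb P(I_n>x)\,dx\ge\lambda\epsilon\delta_\epsilon.$$

By Markov's inequality, $A_t\cap\{M_t\le K\}$ is frequent for some fixed integer $K$. Put

$$b=c_0(K+1)+1.$$

The $b-1$ inter-arrival times that follow the first arrival after time $(t-1)/n$ are independent of $A_t\cap\{M_t\le K\}$. By Assumption 3.1, they are all at most $1/(2bn)$ with probability bounded away from zero. Hence the events

$$E_t^0=\{\text{slot }t\text{ has at least }b\text{ arrivals, and }M_t\le K\}$$

are frequent.

From now on, the *history* includes all arrival times and ticks, past and future. Job sizes and fresh uniform variables remain independent of the history preceding them. The event $E^0_t$ is now determined by the history at the start of slot $t$.

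**Marked servers.** Call the first $b$ jobs of a slot (or all its jobs, if there are fewer) its *leading jobs*, and call their lists its *leading lists*. Let $B_1=\emptyset$. Consider the servers outside $B_t$ that lie in a leading list of slot $t$ and receive a large leading job in that slot. If there are any, add the one with the smallest index to $B_t$ to obtain $B_{t+1}$. Otherwise let $B_{t+1}=B_t$.

**Lemma 5.6.** *Fix $j\le b$ and $i\ge0$. Let $(E_t)$ be frequent. Suppose that on $E_t$ the $j$-th job of slot $t$ makes draw $i$, with list $C_t$, and that $E_t$ is determined by the history before this draw. Along a subsequence, there are frequent events $E'_t\subset E_t$, determined by the history just after the draw, such that:*

*(i) if $i=0$, the job is large on $E'_t$;*

*(ii) the events $E'_t\cap\{C_t\text{ meets }B_{t+1}\setminus B_t\}$ are rare.*

*Proof.* If $i=0$, first intersect $E_t$ with the independent event that the job is large. Then intersect it with $\{|C_t|\le d\}$. By (5.2), the resulting events $E''_t$ are frequent for some fixed $d$. Let $C'_t=C_t$ on $E''_t$, and $C'_t=\emptyset$ otherwise.

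Let $\mathcal F_t$ be the history up to the choice of mode for this draw, or up to the end of slot $t$ if the draw does not occur. Given $\mathcal F_t$, the law of $C'_t$ is one of at most $N+1$ fixed laws. So Lemma 5.4 applies to $(C'_t)$ and $(B_t)$.

Pass to a subsequence on which $n^{-1}\sum_t\mathbb P(E''_t,\ |C'_t\cap B_t|=z)$ converges for each $z=0,\dots,d$. Take the largest $z$ with a positive limit, and put

$$E'_t=E''_t\cap\{|C'_t\cap B_t|=z\}.$$

By the choice of $z$, the events $\{|C'_t\cap B_t|\ge z+1\}$ are rare. By Lemma 5.4, or trivially if $z=d$, so are the events $\{|C'_t\cap B_{t+1}|\ge z+1\}$. These contain the events in (ii). ∎

Starting from $E^0_t$, treat the jobs $j=1,\dots,b$ in order. For each job, first apply Lemma 5.6 to draw $0$. By (5.2), along a subsequence we can then restrict to one fixed value of the announced number $J$ and keep a frequent family. Apply Lemma 5.6 to draws $1,\dots,J$ in turn.

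After finitely many steps we have frequent events $E^*_t\subset E^0_t$ on which all $b$ leading jobs are large. Remove from them the following three rare families.

- Some leading list meets $B_{t+1}\setminus B_t$. Within $E^*_t$, this is rare by Lemma 5.6.
- Some leading job waits at least $1/2$. This is rare by our supposition.
- Some large leading job goes to $H$ and waits less than $1/2$. This happens in at most $|H|=o(n)$ slots.

What remains is still frequent, so it is nonempty for some $n$ and $t$. Consider a sample path in it.

The $b$ leading jobs are large and wait less than $1/2$. They therefore go to $b$ distinct servers outside $B_t\cup H$. Any server added to $B_t$ would lie in a leading list, so $B_{t+1}=B_t$. By the definition of $B_{t+1}$, none of the $b$ destinations lies in a leading list.

Each destination must then have been in the register at the start of the slot, or have been written there at a tick or a completion. No leading job finishes within the slot, so at most $K$ overwrites occur in the slot before its $b$-th arrival. This accounts for at most $c_0(K+1)=b-1$ servers, a contradiction. Proposition 5.2 is proved. ∎

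### 5.5. Completing the proof

If Theorem 3.1 fails, there is a sequence of policies and steady states that satisfy its hypotheses, with $r\to\infty$ and $\mathbb P^0(L\ge1/2)\to0$. If Theorem 3.2 fails, there is such a sequence with $|\mathcal M|/n\to0$ instead. In either case $n\to\infty$, and Lemma 5.3 gives simulating list policies with a fixed register size and $N=o(n)$.

Start them in the given steady states. The expected number of completions in $(0,1/2]$ equals the expected number of arrivals, $\lambda n/2$.

Fix $y>0$. By the message bound, the expected number of jobs in $(0,1/2]$ that query more than $y$ servers is at most $\alpha n/y$. By Lemma 5.3, for large $n$ all other jobs have cost bounded independently of $n$. Letting $y\to\infty$ gives (5.2).

Proposition 5.2 and (3.4) now give $\liminf\mathbb P^0(L\ge1/2)>0$. This contradiction proves both theorems. ∎

## 6. Conclusions and future work

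For rack-symmetric policies with a linear message rate, the memory needed for vanishing delay is that of one full address plus a diverging number of addresses within a rack. The threshold $\omega(\log n)$ of [6, 7] is the case of a single rack. With bounded branching and no symmetry, the threshold is $\log_2n$, up to an additive term that diverges arbitrarily slowly.

We leave three questions open.

(i) Our proof gives no explicit value of $\zeta$. How does the best value depend on $c$ and $\alpha$?

(ii) With bounded branching, can $\log_2n+O(1)$ bits suffice when job sizes are exponential and hidden from the dispatcher?

(iii) Does a bounded number of bits force positive delay when neither Assumption 3.2 nor Assumption 3.3 is imposed? This would match Proposition 3.4.

## Appendix A. Proof of Lemma 5.5

We use Haussler's bound [9, Corollary 1]. Let a class of $\{0,1\}$-valued functions have VC dimension at most $V$, and let $\xi\in(0,1)$. For any probability measure, the class contains a subset of size at most $e(V+1)(2e/\xi)^V$ that is within $L^1$-distance $\xi$ of every member.

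Fix a profile $k$. It determines a set of at most $v$ block labels $j$, each with an index $a(j)\in[N]$. On a sample path with this profile, let $t_j$ be the first time in block $j$. Let $\tau_y$ be the first $t$ with $y\in B_t$, or $T+2$ if there is none. Put $\chi(y,j)=\mathbf 1\{\tau_y\le t_j\}$. We approximate $g_T$ in three steps.

**Freezing each block.** Define

$$g^*(A)=\sum_j\sum_{C\in\mathcal E_A}Dp_{a(j)}(C)\prod_{y\in C\setminus A}\chi(y,j).$$

Each $C$ belongs to at most $2^z$ of the families $\mathcal E_A$. Padding the incomplete blocks therefore contributes at most $2^zND$ to $\|g_T-g^*\|_1$.

At a time $t$ in block $j$, the indicators in $g_T$ and $g^*$ differ only if $t_j<\tau_y\le t$ for some $y\in C$. For given $a$ and $y$, this occurs in at most one block. These terms contribute at most $2^z\sum_{a,y}Dp_a[\{y\}]\le2^zzND$. Thus $\|g_T-g^*\|_1=o(n)$, uniformly over profiles and sample paths.

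**Sampling the servers.** Let $\rho\in(0,1/3)$, to be chosen in terms of $z$ and $\gamma$ only. For $S\subset[n]$, define

$$g^S(A)=\rho^{-(z-s)}\sum_j\ \sum_{C\in\mathcal E_A:\ C\setminus A\subset S}Dp_{a(j)}(C)\prod_{y\in C\setminus A}\chi(y,j).$$

Keep the sample path fixed, and let $S$ contain each server independently with probability $\rho$. Then $g^S(A)$ has mean $g^*(A)$.

The total coefficient of a set $C$ is at most $\rho^{-z}\nu(C)$. The terms of $C$ and $C'$ are independent unless these sets share a server outside $A$. For a given $C\in\mathcal E_A$, the sets $C'\in\mathcal E_A$ that do so have $\nu$-mass at most $z\theta_{s+1}$. Therefore

$$\operatorname{Var}g^S(A)\le\rho^{-2z}z\theta_{s+1}\nu[A]\le\rho^{-2z}\frac{z\theta_{s+1}}{\theta_s}\,\nu[A]^2.$$

By (5.5),

$$\mathbb E_S\|g^S-g^*\|_1\le\rho^{-z}\sqrt{z\theta_{s+1}/\theta_s}\;2^{z+1}n\le\gamma n/12$$

when $\theta_{s+1}$ is small enough. By Markov's inequality, some $S$ satisfies both $|S|\le3\rho n$ and $\|g^S-g^*\|_1\le\gamma n/4$.

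**Covering the orderings.** Fix $S$ with $|S|\le3\rho n$. The vector $g^S$ is a deterministic function of the values $\chi(y,j)$ with $y\in S$. Give the pair $(y,j)$ the weight $Dp_{a(j)}[\{y\}]$. The total weight is at most $2zn$. Changing $\chi$ on pairs of total weight $w$ moves $g^S$ by at most $2^z\rho^{-z}w$ in $\ell^1$.

View the pairs as edges of a bipartite graph. The possible functions $\chi$ cannot shatter a set of edges that contains a cycle $y_1,j_1,y_2,j_2,\dots,y_1$, because the pattern

$$\tau_{y_1}\le t_{j_1}<\tau_{y_2}\le t_{j_2}<\dots<\tau_{y_1}$$

is impossible. Every shattered set is thus a forest, and the VC dimension is at most $V=3\rho n+v$.

Apply Haussler's bound to the normalized weights, with $\xi=\gamma\rho^z/(2^{z+3}z)$. (If all weights vanish, $g^S$ is constant.) We obtain at most $e(V+1)(2e/\xi)^V$ vectors that approximate every possible $g^S$ within $\gamma n/4$.

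Let $\mathcal G_k$ be the union of these vectors over the at most $(e/(3\rho))^{3\rho n}$ choices of $S$. Then

$$\frac1n\ln|\mathcal G_k|\le3\rho\ln\frac e{3\rho}+3\rho\ln\frac{2e}\xi+o(1).$$

This is below $\gamma$ when $\rho$ is small enough in terms of $z$ and $\gamma$, and $n$ is large. The three approximation errors add up to at most $\gamma n/2+o(n)$. ∎

## Appendix B. Proof of Theorem 3.3

**The policy.** Let $\epsilon=(1-\lambda)/4$. Choose integers $\ell\to\infty$ so slowly that $\ell^2\le h_n$ and $k:=r_n\ell^2=o(n)$. Form $g=\lceil(1-\epsilon)n/k\rceil$ *groups* of $k$ servers. The remaining $n_0=(\epsilon+o(1))n$ servers form the *reserve*. Note that $\lambda n/g\le(1-3\epsilon)k$.

Divide the arrivals into *batches* of $\ell$ consecutive jobs. When the first job of a batch arrives, choose a group uniformly at random. Query $\lceil2\ell/\epsilon\rceil$ distinct servers of that group, chosen and ordered uniformly at random.

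- If at least $\ell$ are idle, the batch *succeeds*. Its jobs go, as they arrive, to the first $\ell$ idle servers found, one to each.
- Otherwise the batch *fails*. Each of its jobs goes to an independent uniformly random reserve server.

The memory holds either the list of selected idle servers not yet used, which lie in one group, or a count of the jobs left in a failed batch. For large $n$, the number of bits is at most

$$\log_2n+\ell\log_2k+\log_2\ell+2\le\log_2n+\ell^2\log_2(2r_n).$$

The message rate is at most $2n(2/\epsilon+1)\le18n/(1-\lambda)$, and the branching is bounded by $j+1$.

Take the groups and the reserve as racks. Let $\sigma_M$ relabel stored lists and fix all other states. On inputs that never occur, route uniformly to the reserve and clear the memory. Then (3.1)–(3.3) hold, so the policy is $r_n$-symmetric.

**Notation for the analysis.** Assign every job a uniform reserve server in advance, whether or not it is used. The data of a batch are its job sizes, the $\ell$ inter-arrival times that follow its jobs, and its random choices. These are i.i.d. across batches, and we extend them to all indices $u\in\mathbb Z$. The system starts empty at batch $1$. Fix one reserve server, and define:

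- $\Delta_u$, the duration of batch $u$;
- $X_u$, the total size of the jobs of batch $u$ assigned in advance to this server;
- $Y_u$, the workload of this server just before batch $u$, with $Y_u=0$ for $u\le1$;
- $F_u$, the indicator that batch $u$ fails.

For an integer $M\ge1$, let $\bar y$ and $\bar f$ be the averages of $\mathbb E[Y_u]$ and $\mathbb E[F_uY_u]$ over $1\le u\le M$.

Only jobs of failed batches wait, and the reserve servers are exchangeable. So the mean delay over the first $M$ batches is at most $\bar f+\ell/n_0$. We show that $\bar f\to0$ as $n\to\infty$, uniformly in $M$.

**Step 1: A drift bound.** We have $Y_{u+1}\le(Y_u-\Delta_u)^++F_uX_u$, and hence

$$Y_{u+1}^2\le(Y_u-\Delta_u)^2+2F_uY_uX_u+X_u^2.$$

The pair $(\Delta_u,X_u)$ is independent of $(Y_u,F_u)$. Its moments satisfy

$$\mathbb E[\Delta_u]=\frac\ell{\lambda n},\quad\mathbb E[\Delta_u^2]=\frac{\ell(\ell+1)}{(\lambda n)^2},\quad\mathbb E[X_u]=\frac\ell{n_0},\quad\mathbb E[X_u^2]\le\frac{\ell\,\mathbb E[W^2]}{n_0}+\frac{\ell^2}{n_0^2}.$$

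Taking expectations and summing over $u$ gives

$$\bar y\le C_1(\bar f+1),\tag{B.1}$$

where $C_1$ does not depend on $n$ or $M$.

**Step 2: Failures and workload.** We claim that for each $\delta>0$, all large $n$, and all $M$,

$$\bar f\le\delta(\bar y+1).\tag{B.2}$$

Fix $x>0$, and let $h=\lceil xn/\ell\rceil$. Call a job from an earlier batch *alive* if its arrival time plus its size exceeds the start time of batch $u$. Attribute each job to the group chosen by its batch, even if the batch failed.

Let $\psi_u$ be the fraction of groups with more than $(1-2\epsilon)k$ alive jobs from batches $u-h,\dots,u-1$. It depends only on the data of those batches. Let $O_u$ be the number of alive jobs from successful batches with index in $[1,u-h)$.

The fraction of groups with more than $(1-\epsilon)k$ busy servers is at most $\psi_u+O_u/(\epsilon kg)$. In any other group, the number of idle servers found is hypergeometric with mean at least $2\ell$. By Chebyshev's inequality, it is below $\ell$ with probability at most $2/\ell$. Since $kg\ge n/2$,

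$$\mathbb E[F_uY_u]\le\frac2\ell\mathbb E[Y_u]+\mathbb E[\psi_uY_u]+\frac2{\epsilon n}\mathbb E[O_uY_u].\tag{B.3}$$

Consider the second term. The total number of alive jobs from all earlier indices in $\mathbb Z$ is Poisson with mean $\lambda n$. They are attributed to groups in independent uniform choices, at most $\ell$ at a time. The number attributed to a given group therefore has mean at most $(1-3\epsilon)k$ and variance at most $(\ell+1)\lambda n/g\le2\ell k$. Chebyshev's inequality gives $\mathbb E[\psi_u]\le2\ell/(\epsilon^2k)\to0$.

Next, $Y_u\le Y_{u-h}+X_{u-h}+\dots+X_{u-1}$, and $Y_{u-h}$ is independent of $\psi_u$. For fixed $x$, the sum of these $X$'s has a second moment bounded in $n$. By the Cauchy–Schwarz inequality,

$$\mathbb E[\psi_uY_u]\le o(1)\big(\mathbb E[Y_{u-h}]+1\big),\tag{B.4}$$

uniformly in $u$.

For the third term, let $\Pi$ be Poisson with mean $\lambda nW$, given $W$. A job of batch $u-i-1$, with $i\ge h$, is counted in $O_u$ only if its batch succeeded and its size exceeds $\Delta_{u-i}+\dots+\Delta_{u-1}$. The latter event has probability $\mathbb P(\Pi\ge i\ell)$.

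If that batch succeeded, then $Y_u\le Y_{u-i-1}+X_{u-i}+\dots+X_{u-1}$. This upper bound is independent of the job's size and of those durations. Hence

$$\mathbb E[O_uY_u]\le\ell\sum_{i\ge h}\mathbb P(\Pi\ge i\ell)\Big(\mathbb E[Y_{u-i-1}]+\frac{i\ell}{n_0}\Big).$$

Averaging over $u$ gives

$$\frac1{nM}\sum_{u=1}^M\mathbb E[O_uY_u]\le\mathbb E\Big[\frac\Pi n;\ \Pi\ge xn\Big]\,\bar y+\frac n{n_0}\,\mathbb E\Big[\frac{\Pi^2}{n^2};\ \Pi\ge xn\Big].\tag{B.5}$$

Since $\mathbb E[(\Pi/n-\lambda W)^2]=\lambda/n$ and $\mathbb E[W^2]<\infty$, the variables $(\Pi/n)^2$ are uniformly integrable. Both expectations on the right of (B.5) are therefore small for large $x$, uniformly in $n$. Choosing first $x$ and then $n$ large in (B.3)–(B.5) proves (B.2).

When $\delta C_1\le1/2$, inequalities (B.1) and (B.2) give $\bar f\le2\delta(C_1+1)$. Thus $\bar f\to0$ and $\bar y$ stays bounded, uniformly in $M$.

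**Step 3: The steady state.** Fix a large $n$. At the start of a batch, the expected work in the groups is at most the expected residual work of all alive jobs, which is $\lambda n\mathbb E[W^2]/2$. Together with the bound on $\bar y$, this bounds the average expected total workload uniformly in $M$.

By Markov's inequality, there is $w$ such that, in expectation, at least half of the first $M$ batches start with total workload at most $w$. After such a batch, the next one finds the system empty with probability bounded below, because the last inter-arrival time can exceed $w$ plus the work of the batch.

Batches that find the system empty are regeneration points, and their expected number grows linearly in $M$. By the elementary renewal theorem, a cycle contains a finite mean number of batches. By Wald's identity, it has finite mean duration. The cycle formula then gives a steady state, in which $\mathbb E^0[L]$ is the long-run average delay. By Fatou's lemma,

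$$\mathbb E^0[L]\le\sup_M\bar f+\ell/n_0\to0.\qquad∎$$

## Appendix C. Proof of Proposition 3.4

Let $k\to\infty$ be powers of two with $k\le\min\{2^{h_n},\sqrt n\}$, and let $g=\lfloor(n-1)/k\rfloor$. Set one server aside as the *clock*, and label $gk$ others by pairs in $[g]\times\mathbb Z_k$. The memory state is a counter $m\in\mathbb Z_k$.

Each job queries the clock and a server $(1,j)$, with $j$ uniformly random.

- If the clock is idle, the job goes to the clock, and $m$ is set to $j$.
- If the clock has remaining work $x\in(0,1]$, the job goes to $(\lceil gx\rceil,m)$, and $m$ increases by one.

The jobs sent to the clock never wait. They divide time into i.i.d. cycles of length at least $1$. Fix a labeled server, and let $X_u$ be the number of jobs it receives in cycle $u$. The $X_u$ are i.i.d., and these jobs arrive in a window of length $1/g$ at a fixed offset within the cycle.

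The number $\Pi$ of all arrivals in that window is Poisson with mean $\lambda n/g$, so $\Pi/k\to\lambda$ in $L^2$. The counter at the start of the window is uniform and independent of $\Pi$. Also, $X_u\le\lceil\Pi/k\rceil$. Therefore

$$\mathbb E[X_u]=\frac{\lambda n}{gk}\to\lambda,\qquad\eta:=\mathbb E[X_u(X_u-1)]\le\mathbb E\big[(2\Pi/k)^2;\ \Pi>k\big]\to0.$$

The routing does not depend on the queues of the labeled servers. In the stationary version of the cycle process, each of them has a stationary ergodic input with load below one. Loynes' construction [11] gives a joint steady state.

Postponing each job to the end of its window cannot make its service start earlier. In the postponed system, the workload just before the end of window $u$ is at most $Y_u$, the stationary solution of $Y_{u+1}=(Y_u+X_u-1)^+$. The standard mean formula for this recursion is $\mathbb E[Y_u]=\eta/(2(1-\mathbb E[X_u]))$.

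A job in cycle $u$ waits at most $1/g+Y_u+X_u-1$, and $Y_u$ is independent of $X_u$. Hence

$$\mathbb E^0[L]\le\frac1g+\frac{\eta}{2(1-\mathbb E[X_u])}+\frac\eta{\mathbb E[X_u]}\to0.\qquad∎$$
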